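\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Explicit Deep Holes by Interpolation]{Explicit Deep Holes of Projective Reed-Solomon Codes by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Wan proved that in odd characteristic all deep holes of the projective Reed-Solomon (PRS) code of redundancy three come from rational functions with an irreducible quadratic denominator. A short, self-contained proof is given here. An error vector of weight two determines $q$ candidate denominators by interpolation, and at most $q-1$ of them have a zero. The same argument shows that in every characteristic all deep holes of the PRS code of redundancy four come from irreducible cubic denominators, which answers a question of Zhang and Wan.
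\end{abstract}
\maketitle

\section{Introduction}

Let $\F_q=\{\alpha_1,\ldots,\alpha_q\}$ be a finite field and let $C\subseteq\F_q^N$ be a linear code. The \emph{support} of a word in $\F_q^N$ is the set of positions where it is non-zero, and its \emph{weight} is the size of the support. The \emph{error distance} $d(u,C)$ of a word $u$ is the least weight in the coset $u+C$. The largest error distance is the \emph{covering radius} $\rho(C)$, and the words attaining it are the \emph{deep holes} of $C$. For a rational function $f$ with no pole in $\F_q$, write $u_f=(f(\alpha_1),\ldots,f(\alpha_q))$. For a polynomial $f$, let $c_i(f)$ be its coefficient of $x^i$.

\begin{definition}
For $1\le k\le q$, the projective Reed-Solomon (PRS) code of dimension $k$ is
\[
PRS(q+1,k)=\{(u_f,c_{k-1}(f))\mid f\in\F_q[x],\ \deg f\le k-1\}.
\]
Its \emph{redundancy} is $q+1-k$.
\end{definition}

The covering radius of this code is $q-k$ in many cases, including redundancy three for odd $q$ and redundancy four; see \cite{SR86,Dur94,Kaipa17}. Assuming this value, Zhang and Wan found two families of deep holes. The first consists of the words $(u_f,v)$ with $\deg f=k$ and $v\in\F_q$ \cite{ZW16}. The second is the following.

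\begin{thm}[{Quadratic denominators \cite[Theorem 1.9]{ZW17}}]\label{construction}
Let $C=PRS(q+1,k)$ with $1\le k\le q-2$, and assume $\rho(C)=q-k$. If $p\in\F_q[x]$ is a monic irreducible quadratic and $a+bx\in\F_q[x]$ is non-zero, then the coset
\begin{equation}\label{quad}
\left(u_{(a+bx)/p},\,0\right)+C
\end{equation}
consists of deep holes of $C$.
\end{thm}

The main theorem of \cite{ZW17} says that in redundancy three there are no others. Our purpose is to give a simpler proof of it.

\begin{thm}[{Redundancy three \cite[Theorem 1.11]{ZW17}}]\label{main}
Let $q$ be odd and $C=PRS(q+1,q-2)$. A word is a deep hole of $C$ if and only if it lies in one of the cosets \eqref{quad}.
\end{thm}

The proof in \cite{ZW17} counts the cosets \eqref{quad}. It determines how the families belonging to two or three denominators intersect, records the intersections in a hypergraph, finds the vertex degrees by counting non-square discriminants, and obtains the number of vertices by double counting. The total is then matched with Kaipa's count of the deep holes \cite{Kaipa17}.

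We know of no other written proof. The later paper of Zhang, Wan and Kaipa \cite{ZWK20} describes redundancy three by syndromes, as \cite{Kaipa17} does, and classifies the deep holes in redundancy four. Fan \cite{Fan26} gives classifications in higher redundancy. A second proof can, however, be assembled from known facts. The projective syndromes of the deep holes are the points off a conic in $PG(2,q)$ \cite{Kaipa17}. One checks that the denominators $p$ correspond to the lines missing the conic, and then uses the classical fact that each point off the conic lies on $(q\pm1)/2$ such lines \cite[Chapter 8]{Hir98}.

Our proof works with the error vector instead of the syndrome. The observation is that \emph{a word of weight two is itself a rational function with an irreducible quadratic denominator}. The numerator can be written down, and the denominator is found by one use of the pigeonhole principle. That step is an algebraic relative of the familiar count of lines through a point on a secant of a conic. But the proof needs no dual code, no geometry, no discriminants and no enumeration of deep holes.

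The argument carries over to cubic denominators.

\begin{thm}[Redundancy four]\label{cubic}
Let $q\ge4$ be a prime power and $C=PRS(q+1,q-3)$. Consider the cosets
\begin{equation}\label{cub}
\left(u_{(a+bx+cx^2)/p},\,0\right)+C,
\end{equation}
where $a,b,c\in\F_q$ and $p\in\F_q[x]$ is a monic irreducible cubic.
\begin{enumerate}
\item For each $p$, one of the cosets \eqref{cub} consists of deep holes which neither lie in a coset \eqref{quad} nor have the form $(u_f,v)$ with $\deg f=q-3$.
\item Every deep hole of $C$ lies in a coset \eqref{cub} for some $p$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1.10]{ZW17}. Part (2) contains \cite[Theorems 5.3 and 5.4]{ZW17}, whose proofs use $L$-functions and results on irreducible polynomials with a prescribed coefficient. It also answers the question in \cite[Remark 5.5]{ZW17}; see Remark~\ref{last}.

Section~\ref{prelim} fixes notation, proves Theorem~\ref{construction}, and supplies the covering radius in redundancy three, which \cite{ZW17} takes from the literature. Theorem~\ref{main} is proved in Section~\ref{three} and Theorem~\ref{cubic} in Section~\ref{four}. None of these proofs depends on a cited result.

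\section{Rational Functions and Covering Radii of PRS Codes}\label{prelim}

Index the coordinates by $\PP=\F_q\cup\{\infty\}$, so that words are functions $\PP\to\F_q$. Let $V_n$ be the space of polynomials of degree at most $n$. For $f$ regarded as an element of $V_n$, put $f(\infty)=c_n(f)$. Then $PRS(q+1,k)$ is the set of functions given by $V_{k-1}$, and multiplication $V_m\times V_n\to V_{m+n}$ respects the values at all points of $\PP$.

An element of $V_n$ vanishes at $\infty$ exactly when its degree is less than $n$. Hence a non-zero element of $V_n$ has at most $n$ zeros in $\PP$. Since $\dim V_n=n+1$, it follows that values at any $n+1$ or fewer points of $\PP$ can be interpolated in $V_n$. For $n=2,3$, an element of $V_n$ has no zero in $\PP$ if and only if it is irreducible of degree $n$.

Define elements of $V_1$ by $\ell_z=x-z$ for $z\in\F_q$ and $\ell_\infty=1$. For $S\subseteq\PP$, the product
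\[
\ell_S=\prod_{z\in S}\ell_z\in V_{|S|}
\]
vanishes on $S$ and nowhere else.

\subsection{Words defined by rational functions}
Let $C=PRS(q+1,k)$, and let $p\in V_n$ have no zero in $\PP$. Consider the code
\[
C_p=\{g/p\mid g\in V_{k-1+n}\},
\]
where the quotient is taken pointwise on $\PP$. Scaling $p$ does not change $C_p$, so $p$ may always be taken monic. This is the supercode of Zhang and Wan, and the next lemma is their argument \cite{ZW17}.

\begin{lem}\label{division}
The code $C_p$ is the union of the cosets $(u_{r/p},0)+C$ with $\deg r<n$. If $r\ne0$, every word in this coset has weight at least $q+2-k-n$.
\end{lem}

\begin{proof}
By division with remainder, the elements of $V_{k-1+n}$ are the polynomials $g=fp+r$ with $f\in V_{k-1}$ and $\deg r<n$. The word $g/p$ is the sum of the codeword $f$ and $(u_{r/p},0)$. If $r\ne0$, then $g\ne0$, so $g$ vanishes at no more than $k-1+n$ of the $q+1$ points.
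\end{proof}

Taking $n=2$ proves Theorem~\ref{construction}.

\subsection{The covering radius of $PRS(q+1,q-2)$}
The following fact is known. We prove it by the subset sum method of \cite{LW08,ZW16}, which here involves only subsets of size one or two.

\begin{lem}\label{radius3}
If $q$ is odd, then $\rho(PRS(q+1,q-2))=2$.
\end{lem}

\begin{proof}
Lemma~\ref{division} with $n=2$ gives the lower bound. Write an arbitrary word as $u=(u_f,v)$ with $f=ax^{q-1}+bx^{q-2}+cx^{q-3}+\cdots$. The elements of $\F_q$ sum to zero, so for $T\subsetneq\F_q$,
\[
\ell_{\F_q\setminus T}=x^{q-|T|}+\Big(\sum_{z\in T}z\Big)x^{q-|T|-1}+\cdots.
\]
In each case below, $h$ lies in $V_{q-3}$ and so defines a codeword.
\begin{itemize}
\item If $a\ne0$, let $T=\{b/a\}$. Then $h=f-a\ell_{\F_q\setminus T}$ agrees with $u$ outside $T\cup\{\infty\}$.
\item If $a=0\ne b$, let $T=\{m-1,m+1\}$ with $m=(c-v)/(2b)$. Then $h=f-b\ell_{\F_q\setminus T}$ has $c_{q-3}(h)=v$, and agrees with $u$ outside $T$.
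\item If $a=b=0$, then $h=f$ agrees with $u$ outside $\{\infty\}$.\qedhere
\end{itemize}
\end{proof}

\section{All Deep Holes of $PRS(q+1,q-2)$}\label{three}

In this section $C=PRS(q+1,q-2)$, so that $C_p=\{g/p\mid g\in V_{q-1}\}$ for an irreducible quadratic $p$. The key step holds in every characteristic.

\begin{prop}\label{key}
Every word $e$ of weight two lies in $C_p$ for some irreducible quadratic $p$.
\end{prop}

\begin{proof}
Let $S$ be the support of $e$, and put $g=\ell_{\PP\setminus S}\in V_{q-1}$. Choose $p_0\in V_2$ taking the non-zero value $g(s)/e(s)$ at each of the two points $s\in S$. The $q$ polynomials
\[
p_0+\lambda\ell_S\in V_2,\qquad \lambda\in\F_q,
\]
all take these same values on $S$. Each of the other $q-1$ points $z\in\PP$ is a zero of exactly one of them, namely the one with $\lambda=-p_0(z)/\ell_S(z)$. So one of them, say $p$, has no zero in $\PP$, and is an irreducible quadratic. Now $e=g/p$: this holds on $S$ by construction, and off $S$ both sides vanish.
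\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{radius3}, $\rho(C)=2$, so the cosets \eqref{quad} consist of deep holes by Lemma~\ref{division}. Conversely, if $u$ is a deep hole, then $u+C$ contains a word of weight two. By Proposition~\ref{key} and Lemma~\ref{division}, $u+C=(u_{r/p},0)+C$ with $p$ a monic irreducible quadratic and $\deg r\le1$. Finally, $r\neq0$ because $u\notin C$.
\end{proof}

\begin{exm}
Let $q=5$, and let $e$ be $1$ at $0$ and $\infty$ and zero elsewhere. Then $g=x^4-1$, and the candidate denominators are $x^2+\lambda x-1$. The points $1,2,3,4$ exclude $\lambda=0,1,4,0$ respectively. Taking $\lambda=2$ and dividing, we find
\[
\frac{x^4-1}{x^2+2x-1}=x^2+3x+\frac{3x-1}{x^2+2x-1}.
\]
The last fraction defines the coset $e+C$.
\end{exm}

\section{All Deep Holes of $PRS(q+1,q-3)$}\label{four}

In this section $q\ge4$ and $C=PRS(q+1,q-3)$, so that $C_p=\{g/p\mid g\in V_{q-1}\}$ for an irreducible cubic $p$. The covering radius is again known, and we include a proof of the upper bound. The lower bound will come from the proof of Theorem~\ref{cubic}(1).

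\begin{lem}\label{radius4}
We have $\rho(C)\le3$.
\end{lem}

\begin{proof}
Suppose $d(u,C)>3$, and put
\[
W=\Big\{g\in V_3\ \Big|\ \sum_{z\in\PP}u(z)g(z)=0\Big\}.
\]
The sum $\sum_{z\in\F_q}z^i$ is $0$ for $0\le i<q-1$ and $-1$ for $i=q-1$. So every element of $V_{q-1}$ sums to zero over $\PP$, and $W$ depends only on $u+C$.

The space $W$ contains no $\ell_S$ with $|S|=3$. Indeed, pick $z\notin S$. After subtracting a codeword, we may assume that $u$ vanishes at the $q-3$ points outside $S\cup\{z\}$. Then $\ell_S\in W$ would force $u(z)=0$, leaving a word of weight at most three. In particular, $W$ is a hyperplane of $V_3$.

For distinct $s,t\in\PP$, draw an arrow from $s$ to $t$ if $\ell_s^2\ell_t\in W$. The two-dimensional space $\ell_s\ell_tV_1$ meets $W$ non-trivially, so $\ell_s\ell_t\ell_z\in W$ for some $z$, necessarily $s$ or $t$. Thus every pair of points carries an arrow. If two arrows leave $s$, then $\ell_s^2V_1\subseteq W$. This happens for at most one $s$, because $\ell_s^2V_1\oplus\ell_t^2V_1=V_3$ for $s\ne t$. Hence there are $q$ points with at most one outgoing arrow each. Counting arrows among them gives $\binom q2\le q$, which is false for $q\ge4$.
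\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
(1) We show that $C_p$ contains one of the deep holes found in \cite{ZWK20}. Let $w=g/p\in C_p$, where
\[
g=\frac{p(x)-p(0)}{x}+p(0)x^{q-2}\in V_{q-1}.
\]
Then $w(z)=1/z$ for $z\in\F_q^*$, and $w(\infty)=0$. Any point of $\PP\setminus\{0\}$ at which $w$ agrees with a codeword $f\in V_{q-4}$ is a zero of the non-zero element $xf-1\in V_{q-3}$. There are therefore at most $q-2$ agreements in all, and $d(w,C)\ge3$. By Lemma~\ref{radius4}, $\rho(C)=3$ and $w$ is a deep hole.

If $w$ lay in a coset \eqref{quad}, then $w=h/p_1$ with $h\in V_{q-2}$ and $p_1$ an irreducible quadratic. The element $xh-p_1\in V_{q-1}$ would vanish at the $q$ points of $\PP\setminus\{0\}$, giving $p_1=xh$, which is impossible. If $w=(u_f,v)$ with $\deg f=q-3$, then $xf-1$ would have degree $q-2$ and $q-1$ roots, which is also impossible. Both excluded families are unions of cosets of $C$, so $w+C$ is as required.

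(2) The coset of a deep hole contains a word $e$ whose support $S$ has size three. Pick $z\in\PP\setminus S$ and put $g=\ell_z\ell_{\PP\setminus S}\in V_{q-1}$. Choose $p_0\in V_3$ taking the non-zero value $g(s)/e(s)$ at each $s\in S$. Each of the $q-2$ points outside $S$ is a zero of exactly one of the $q$ polynomials $p_0+\lambda\ell_S$. So one of these, say $p$, has no zero in $\PP$ and is an irreducible cubic. Then $e=g/p\in C_p$, and Lemma~\ref{division} finishes the proof.
\end{proof}

\begin{rem}\label{last}
\leavevmode
\begin{enumerate}
\item In \cite[Remark 5.5]{ZW17} it is asked whether cubic denominators give all deep holes of $C$, and how many cosets of deep holes they give. An experiment reported there suggested a negative answer for $q\ge8$. Theorem~\ref{cubic}(2) shows that the answer is positive for all $q\ge4$. Since $C$ has minimum distance five, the words of weight at most two lie in distinct cosets, and the number asked for is
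\[
q^4-1-(q+1)(q-1)-\binom{q+1}{2}(q-1)^2=\frac{q(q-1)(q+1)^2}{2}.
\]
\item The count for a fixed cubic $p$ in \cite[Theorem 5.1(1)]{ZW17} is obtained in the same way. The code $C_p$ consists of $q^3$ cosets of $C$ and has no word of weight one. Its words of weight two are the non-zero multiples of $\ell_{\PP\setminus S}/p$ with $|S|=2$. So the number of cosets of deep holes in $C_p$ is
\[
q^3-1-(q-1)\binom{q+1}{2}=\frac{(q-1)(q^2+q+2)}{2}.
\]
\item In terms of syndromes, Theorem~\ref{cubic}(2) says that the point of $PG(3,q)$ belonging to a deep hole lies on a plane missing the twisted cubic. Exact point-plane incidence numbers for the twisted cubic are given in \cite{BDMP20}, so no novelty is claimed for this geometric statement.
\end{enumerate}
\end{rem}

\end{document}
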